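\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Primitive Words Form an Indexed Language,\\
but the Lyndon Words Do Not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is a long-standing conjecture that the language of primitive words is not
context-free. We do not settle this conjecture, but we locate the primitive
words just above the context-free languages: they are accepted by a one-way
checking stack automaton, and so form an ET0L language and an indexed
language. The proof rests on a characterization of primitivity that does not
refer to the divisors of the length. In contrast, we show that the Lyndon
words, which are the least conjugates of the primitive words, do not form an
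indexed language. The same holds for necklaces and prenecklaces.
\end{abstract}

\section{Introduction}

Fix an ordered alphabet $\Sigma$ with at least two letters, and let
$Q_\Sigma$ be the set of primitive words over $\Sigma$, that is, the nonempty
words that are not powers of shorter words. Three questions about the place of
$Q_\Sigma$ among the families of languages suggest themselves:

\begin{enumerate}
\item Is $Q_\Sigma$ context-free?

\item Failing that, is $Q_\Sigma$ generated by one of the classical extensions
of context-free grammars, such as ET0L systems or indexed grammars?

\item Does the answer change if we keep only the least word of each conjugacy
class, that is, if we pass to the Lyndon words?
\end{enumerate}

To see the difficulty, consider how a nondeterministic machine might confirm
that a word of length $N$ is primitive. To rule out a square it can guess two
different letters at distance $N/2$, and to rule out a cube it can guess two at
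distance $N/3$. But it needs such a pair for every prime dividing $N$, and the
number of these primes is unbounded.

For some words there is a shortcut. A word that begins with ${\tt a}^n{\tt b}$,
ends with ${\tt b}$, and has no other run of $n$ or more ${\tt a}$'s is
primitive. A machine that stores $n$ can check this, and so rule out all
exponents at once. We will see that, up to conjugacy, every primitive word
admits a shortcut of this kind.

In this paper we answer questions (2) and (3). We show that $Q_\Sigma$ is
accepted by a one-way checking stack automaton, and hence is both ET0L and
indexed (Theorem~\ref{main1}). We then show that the Lyndon words are not
indexed (Theorem~\ref{main2}). Question (1) remains open.

Most earlier work concerns question (1). D\"om\"osi, Horv\'ath and Ito
\cite{DHI} conjectured in 1991 that the answer is no; the book \cite{DI} and
the survey \cite{Lischke} describe the attempts to prove this. It is known that
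$Q_\Sigma$ is not linear (see \cite{Lischke}), and Petersen \cite{Petersen}
proved that it is not unambiguous context-free. Anderson, Loftus, Rampersad,
Santean and Shallit \cite{ALRSS} studied how to detect powers and primitive
words in regular languages. They also recall the conjecture, in connection with
the regularity of $L\cap Q_\Sigma$ for slender regular $L$.

The known upper bounds use machines that can reread their input. The language
$Q_\Sigma$ is deterministic context-sensitive \cite{Lischke}, and both it and
the set of Lyndon words are accepted by two-way deterministic pushdown automata
\cite{Petersen}. As for lower bounds, Berstel and Boasson \cite{BB} proved that
the Lyndon words are not context-free. To our knowledge, it was not known for
either language whether it is indexed.

The paper is organized as follows. Section~\ref{nn} fixes the definitions and
lists the results we quote.

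In Section~\ref{cert} we characterize the primitive words by means of a
factorization. In Section~\ref{csa} we show that a checking stack automaton can
verify this factorization.

In Section~\ref{levels} we rearrange the derivation trees of an indexed grammar
into levels. In Section~\ref{lyndon} we use these levels to prove that no
indexed language lies between the Lyndon words and the prenecklaces.
Section~\ref{concl} collects the results and some open problems.

\section{Notions and notation}\label{nn}

We write $\epsilon$ for the empty word and $v^\omega$ for the infinite word
$vvv\cdots$. Positions in a word $w$ are numbered from $0$. The letter at
position $i$ is $w[i]$, and $w[i..j)$ is the factor at positions
$i,\ldots,j-1$. The words $xy$ and $yx$ are {\it conjugates}. A conjugate of a
primitive word is primitive.

Words are compared lexicographically, and a proper prefix of a word is smaller
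than the word. A {\it necklace} is a word that is least among its conjugates,
and a {\it Lyndon word} is a primitive necklace. Thus every primitive word has
a conjugate that is a Lyndon word. A nonempty word is a Lyndon word if and only
if it is smaller than all its nonempty proper suffixes
\cite[Chapter~5]{Lothaire}.

We call $w$ a {\it prenecklace} if there are no word $p$ and letters $d<c$ such
that $pc$ is a prefix of $w$ and $pd$ is a factor of $w$. Every necklace is a
prenecklace, since otherwise a conjugate beginning with $pd$ would be smaller.

A {\it one-way checking stack automaton} \cite{Greibach} is a nondeterministic
finite automaton, with $\epsilon$-moves, that reads its input once from left to
right and has an auxiliary tape called the stack. We only need the following
special form. Before reading any input, the machine writes an arbitrary word
over a fixed alphabet on the stack, between two endmarkers. From then on it
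cannot change the stack, but it can scan it with a two-way head. The head
starts on the left endmarker. The machine accepts if, having read the whole
input, it is in a final state with the head on the left endmarker again.

An {\it indexed grammar} \cite{Aho} has a finite set $\mathcal N$ of
nonterminals, a start symbol $S$, and a finite set of {\it flags}. In a
sentential form each nonterminal $A$ carries a word $\sigma$ of flags, its {\it
stack}, and we write $A[\sigma]$, with the top of the stack on the left.
Derivations start from $S[\epsilon]$. The grammar is {\it reduced} if each
production acts in one of the following four ways, for all $\sigma$:
\[
A[\sigma]\Rightarrow B[\sigma]C[\sigma],\qquad
A[\sigma]\Rightarrow B[f\sigma],\qquad
A[f\sigma]\Rightarrow B[\sigma],\qquad
A[\sigma]\Rightarrow c .
\]
Here $f$ is a flag and $c$ is a letter. If $\alpha$ is a word of letters and
nonterminals, then $\alpha[\sigma]$ is obtained by giving each nonterminal the
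stack $\sigma$. A derivation remains valid if the same word is appended to the
bottom of every stack in it.

We quote the following results. The first is all that we use about ET0L
languages.

\begin{theorem}\label{known}
\leavevmode
\begin{itemize}
\item[(a)] Every language accepted by a one-way checking stack automaton is
ET0L \cite{vanLeeuwen}, and every ET0L language is indexed \cite{Culik}.

\item[(b)] Every indexed language not containing $\epsilon$ has a reduced
grammar. The indexed languages are closed under rational transductions, and in
particular under intersection with regular languages \cite{Aho}.
\end{itemize}
\end{theorem}

\section{Certifying that a word is primitive}\label{cert}

For a finite or infinite word $z$, define
\[
D(z)=\{\,pc \ :\ c\in\Sigma, \text{ and $pd$ is a prefix of $z$ for some letter
$d<c$}\,\}.
\]
A word of $D(z)$ agrees with $z$ until its last letter, where it exceeds $z$.
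Comparisons of this kind drive Duval's algorithm for the Lyndon factorization
\cite{Duval}.

A {\it certificate} for a word $w$ is a factorization
$w=z\,y_0\,y_1\cdots y_m$ with $m\geq0$, together with a nonempty suffix $v$ of
$z$, such that
\begin{itemize}
\item[(C1)] $y_0\in D(v^\omega)$;
\item[(C2)] $y_1,\ldots,y_m\in D(z)$;
\item[(C3)] either $|y_j|=|z|$ for some $j\geq1$, or else $v=z$ and
$|y_0|\geq|z|$.
\end{itemize}
For example, if ${\tt a}<{\tt b}$, then
${\tt aa}\cdot{\tt b}\cdot{\tt ab}\cdot{\tt b}$ is a certificate with
$v={\tt aa}$, and ${\tt ab}\cdot{\tt ababb}$ is a certificate with
$v={\tt ab}$. Note that the definition asks nothing about the internal
structure of $z$. This is what will allow a machine simply to guess $z$.

\begin{theorem}\label{char}
A word of length at least $2$ is primitive if and only if one of its conjugates
has a certificate.
\end{theorem}

We prove the two directions as separate lemmas.

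\begin{lemma}\label{sound}
A word that has a certificate is primitive.
\end{lemma}

\begin{proof}
Let $w=zx$ with $x=y_0\cdots y_m$, as in the definition. By (C3) we have
$|x|\geq|w|/2$.

Each $y_j$ has the form $pc$, where $pd$ is a factor of $w$ for some letter
$d<c$. For $j\geq1$ this is immediate from (C2). For $j=0$, the word $pd$ is a
prefix of $v^\omega$. So is the word $vp$, which is at least as long. Hence
$pd$ is a prefix of $vp$, and $vp$ is a factor of $w$.

Consider a suffix of $w^\omega$ that starts inside $y_j=pc$. It begins with
$p'c$ for some suffix $p'$ of $p$, while another suffix of $w^\omega$ begins
with $p'd$. Therefore the least of the finitely many suffixes of $w^\omega$
does not start at any position of $x$.

Now suppose $w=t^k$ with $k\geq2$. Then every suffix of $w^\omega$ starts at
one of any $|t|$ consecutive positions. Since $|t|\leq|w|/2\leq|x|$, the least
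suffix starts at a position of $x$, a contradiction.
\end{proof}

\begin{lemma}\label{complete}
Every Lyndon word of length at least $2$ has a certificate.
\end{lemma}

\begin{proof}
Let $w$ be a Lyndon word of length $N\geq2$. For $1\leq i<N$, the suffix
$w[i..N)$ is shorter than $w$ and greater than $w$. It therefore has a unique
prefix in $D(w)$. Call this prefix the {\it piece} at $i$, and let $\lambda(i)$
be its length. Taking the piece at $i$, then the piece at $i+\lambda(i)$, and
so on, gives the {\it greedy factorization} of $w[i..N)$.

We first show that pieces are nested:
\begin{equation}\label{nest}
i<j<i+\lambda(i)\quad\Longrightarrow\quad j+\lambda(j)\leq i+\lambda(i).
\end{equation}
Write the piece at $i$ as $pc$, where $pd$ is a prefix of $w$ and $d<c$. Then
$w[j..i+\lambda(i))=p'c$ for a suffix $p'$ of $p$. If (\ref{nest}) failed, then
$p'c$ would be a proper prefix of the piece at $j$, and hence a prefix of $w$.
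This is impossible, since $p'd$ is a factor of $w$ and $w$ is a prenecklace.

By (\ref{nest}), a piece that starts strictly inside another one is shorter
than it. So if $q$ maximizes $\lambda$ over the positions $i,\ldots,N-1$, then
the piece at $q$ occurs in the greedy factorization of $w[i..N)$.

Choose $q$ to maximize $\lambda$ over $1,\ldots,N-1$, and put
$\ell=\lambda(q)$. There are two cases.

Case 1: $q\geq\ell$. Let $z=v=w[0..\ell)$, and let $y_0\cdots y_m$ be the
greedy factorization of $w[\ell..N)$. Every $y_j$ has length at most $\ell$, so
it lies in $D(z)\subseteq D(z^\omega)$. One of them is the piece at $q$, which
has length $|z|$. Thus (C1)--(C3) hold.

Case 2: $q<\ell$. Put $e=q+\ell$, and write the piece at $q$ as $pc$, where
$pd$ is a prefix of $w$ and $d<c$. The word $w[0..e-1)\,d=w[0..q)\,pd$ has $pd$
as a prefix, and so it has period $q$.

Let $y_1\cdots y_m$ be the greedy factorization of $w[e..N)$, with $m=0$ if
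$e=N$. Let $k=\max(q,|y_1|,\ldots,|y_m|)$, so that $q\leq k\leq\ell\leq e-1$.
Define
\[
z=w[0..k),\qquad v=w[k-q..k),\qquad y_0=w[k..e).
\]
By the periodicity just noted, $w[k..e-1)\,d$ is a prefix of $v^\omega$, which
gives (C1). The choice of $k$ gives (C2). Finally, either $k=|y_j|$ for some
$j\geq1$, or $k=q$. In the latter case $v=z$ and $|y_0|=\ell>|z|$. This gives
(C3).
\end{proof}

Theorem~\ref{char} follows from Lemmas~\ref{sound} and \ref{complete}.

\section{Accepting the primitive words with a checking stack}\label{csa}

We first build a machine that verifies certificates, and then deal with
conjugation.

\begin{lemma}\label{machine}
The set of words having a certificate is accepted by a one-way checking stack
automaton.
\end{lemma}

\begin{proof}
The stack holds a word $z$ with one marked letter, which is the first letter of
the suffix $v$. The machine keeps one bit, initially off, to record that (C3)
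has been met. It works in three phases.

\begin{enumerate}
\item It crosses the stack from left to right, reading $z$ from the input and
checking that exactly one letter is marked. It then moves the head to the mark.

\item With the head on a letter $d$, it either reads $d$ and moves right, or
reads a letter $c>d$ and goes to phase 3. Whenever the head reaches the right
endmarker, it returns to the mark. The bit is turned on if the mark is on the
first letter of $z$ and, during this phase, some input letter is read with the
head on the last letter of $z$.

\item If the bit is on, the machine may stop and accept. If it does not stop,
it moves the head to the first letter of $z$. With the head on a letter $d$, it
either reads $d$ and moves right, or reads a letter $c>d$ and begins phase 3
again. It fails if the head reaches the right endmarker. The bit is turned on
if $c$ is read with the head on the last letter of $z$.
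\end{enumerate}

Phase 2 reads an arbitrary word $y_0\in D(v^\omega)$, and turns the bit on
exactly when $v=z$ and $|y_0|\geq|z|$. Each round of phase 3 reads an arbitrary
word $y_j\in D(z)$, and turns the bit on exactly when $|y_j|=|z|$.
\end{proof}

The ET0L and indexed languages are closed under conjugation \cite{BCEZ}. For
our machines the corresponding fact is easy.

\begin{lemma}\label{cyc}
If $L$ is accepted by a one-way checking stack automaton of the form described
in Section~\ref{nn}, then so is $\{yx \ :\ xy\in L\}$.
\end{lemma}

\begin{proof}
Let $M$ accept $L$. The new machine writes a copy of a stack of $M$, including
the endmarkers, with one cell singled out, and checks that its stack has this
form. It guesses a state $p$ of $M$ and moves to the chosen cell. It simulates
$M$ from there, starting in state $p$, until $M$ is in a final state on its
left endmarker. It then restarts $M$ in its initial state on the same stack,
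and accepts if $M$ reaches the chosen cell in state $p$.

If the two simulations read $y$ and $x$, then in the opposite order they form
an accepting computation of $M$ on $xy$. Conversely, every accepting
computation on $xy$ can be split in this way.
\end{proof}

\begin{theorem}\label{main1}
The language $Q_\Sigma$ is accepted by a one-way checking stack automaton. In
particular, it is an ET0L language and an indexed language.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{cyc} to the machine of Lemma~\ref{machine}, and let the
resulting machine also accept the words of length $1$. By Theorem~\ref{char} it
accepts exactly $Q_\Sigma$. The last statement follows from
Theorem~\ref{known}~(a).
\end{proof}

The powers are also accepted by such a machine, which stores a nonempty word
and reads it from the input two or more times. So $Q_\Sigma$ and its complement
are both ET0L.

\section{Arranging an indexed derivation in levels}\label{levels}

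We now prepare for the lower bound. In this section
$L\subseteq\{{\tt a},{\tt b}\}^+$ is generated by a reduced indexed grammar.

The plan is to choose a node of a derivation tree, and to view the whole tree
as a process that consumes the stack of that node, one flag at a time. The part
of the tree above the node is read upside down. We borrow this device, with its
hatted nonterminals, from Brough, Ciobanu, Elder and Zetzsche \cite{BCEZ}.

Let $V$ consist of the nonterminals $A\in\mathcal N$, a hatted copy $\hat A$ of
each of them, and the three {\it terminals} ${\tt a}$, ${\tt b}$ and $\#$. A
{\it table} assigns to each symbol of $V$ a set of nonempty words over $V$,
possibly infinite, by which that symbol may be replaced. Every table replaces
each terminal by itself. We use the following finitely many tables. Here
$\alpha,\beta$ range over $(\mathcal N\cup\{{\tt a},{\tt b}\})^*$, and $x,y$
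range over $\{{\tt a},{\tt b}\}^*$.

\begin{itemize}
\item For each flag $f$, the table $T_f$ allows $A\to\alpha$ if
$A[f]\Rightarrow^*\alpha[\epsilon]$. It allows $\hat A\to\beta\hat B\alpha$ if
$B[\epsilon]\Rightarrow^*\alpha[\epsilon]\,A[f]\,\beta[\epsilon]$.

\item The table $T_0$ allows $A\to\alpha$ if
$A[\epsilon]\Rightarrow^*\alpha[\epsilon]$. It allows $\hat A\to\hat A$.

\item The table $T_\bot$ allows $A\to x$ if $A[\epsilon]\Rightarrow^*x$. It
allows $\hat A\to y\#x$ if $S[\epsilon]\Rightarrow^*x\,A[\epsilon]\,y$.
\end{itemize}

A {\it layered derivation} is a sequence of words, called its {\it levels}. The
first level is $\hat XX$ for some $X\in\mathcal N$. Each {\it step} chooses one
table and replaces all symbols of the current level, independently, as that
table allows. The last level, called the {\it result}, consists of terminals.

We regard a layered derivation as a forest. Its {\it nodes} are the occurrences
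of symbols in the levels. The {\it yield} of a node is the nonempty factor of
the result that descends from it. We say that a node {\it meets}, {\it
contains}, or {\it lies inside} a part of the result if its yield does. If two
nodes have the same level and the same symbol, then replacing the subtree of
one by a copy of the subtree of the other gives another layered derivation.

\begin{lemma}\label{valid}
The result of a layered derivation has the form $y\#x$, where $xy\in L$.
\end{lemma}

\begin{proof}
The hatted symbol disappears only under $T_\bot$, and after that step only
terminals remain. So we may assume that $T_\bot$ is used in the last step and
in no other. For a given level before the last, let $\sigma$ list in order the
flags $f$ of the tables $T_f$ that are still to be used. We claim that
\begin{itemize}
\item if a node $A$ of this level has yield $x$, then
$A[\sigma]\Rightarrow^*x$;
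\item the node $\hat A$ of this level has a yield $y\#x$ with
$S[\epsilon]\Rightarrow^*x\,A[\sigma]\,y$.
\end{itemize}
This follows from the definition of the tables, by induction from the last step
to the first. For instance, let $\sigma=f\tau$, and suppose that $T_f$ replaces
$\hat A$ by $\beta\hat B\alpha$, whose three parts yield $y_1$, $y_2\#x_2$ and
$x_1$. Then
\[
S[\epsilon]\Rightarrow^*x_2\,B[\tau]\,y_2
\Rightarrow^*x_2\,\alpha[\tau]\,A[f\tau]\,\beta[\tau]\,y_2
\Rightarrow^*x_2x_1\,A[\sigma]\,y_1y_2 .
\]
Applying the claim to the first level $\hat XX$ proves the lemma.
\end{proof}

Since tables can be infinite, a single step can do a great deal of work. The
next lemma says that we can choose the levels so that no node takes part in
building both a given short prefix and a suitable other part of the word.

\begin{lemma}\label{choose}
Let $w={\tt a}^n{\tt b}\,w'\in L$. There is a factorization
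$w'=w_1\cdots w_r$, with $r\leq2n+2$, such that for each $j$ there is a layered
derivation with the following properties.
\begin{itemize}
\item[(a)] Its result is $y\#x$, where $xy=w$, the prefix ${\tt a}^n{\tt b}$
lies in $x$, and $w_j$ lies in $x$ or in $y$. We write $\Pi$ for the factor
$\#{\tt a}^n{\tt b}$ of the result.

\item[(b)] No node contains all of $\Pi$.

\item[(c)] A node that meets both $w_j$ and $\Pi$ has only one child that meets
$\Pi$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a derivation tree for $w$. To avoid confusion we call its nodes {\it
vertices}. The {\it height} of a nonterminal vertex is the length of its stack.

We first explain how a vertex $\mu$, labeled $X[\sigma]$, gives a layered
derivation. At each level, all nonterminal symbols will stand for vertices with
the same stack, a suffix of $\sigma$. An unhatted symbol stands for the subtree
of its vertex, and the hatted symbol stands for the part of the tree outside
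the subtree of its vertex. At the first level both $X$ and $\hat X$ refer to
$\mu$.

Suppose the common stack is $f\tau$. Expand the vertex of each unhatted symbol,
stopping on each branch at the first vertex of height $|\tau|$, or at a letter.
For the hatted symbol, go up to the nearest ancestor of height $|\tau|$, which
is the vertex that pushed this $f$. Expand in the same way the subtrees that
hang from the path just traversed. None of these expansions inspects $\tau$, so
together they form a step with table $T_f$. When the common stack is empty, we
finish with $T_\bot$.

Now let $p_0,p_1,\ldots$ be the nonterminal vertices on the path from the root
to the first ${\tt b}$ of $w$. A subtree hanging to the left of this path
yields a nonempty part of ${\tt a}^n$. So at most $n$ edges of the path have
such a subtree beside them. Deleting these edges leaves at most $n+1$ segments.

In each segment $p_s,\ldots,p_e$, let $p_t$ be the last vertex of minimum
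height. Split the segment into a {\it falling part} $p_s,\ldots,p_t$ and a {\it
rising part} $p_t,\ldots,p_e$. The subtrees that hang to the right of the edges
of one part yield a factor of $w'$, possibly empty. These factors, in order,
are $w_1,\ldots,w_r$.

Case 1: $w_j$ comes from a falling part. Use the construction above with
$\mu=p_s$, but insert one extra step. At some level the path is represented by
$p_{t'}$, the first vertex of the segment having minimum height. The vertices
$p_{t'}$ and $p_t$ have the same stack, and the path between them pops none of
it. Expand $p_{t'}$ down to $p_t$, stopping on each side branch at the first
vertex of that same height, or at a letter. Leave all other symbols unchanged.
This is a step with table $T_0$.

A node that meets both $w_j$ and $\Pi$ contains the first ${\tt b}$, so it
stands for some $p_i$ with $s\leq i<t$. Its child on the path stands for some
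$p_{i'}$ with $i'\leq t$. No subtree hangs to the left between $p_i$ and
$p_{i'}$. So all other children lie to the right of the first ${\tt b}$, and
miss $\Pi$.

Case 2: $w_j$ comes from a rising part. Use the construction with $\mu=p_e$. A
node that meets both $w_j$ and $\Pi$ contains $\#$, so it is hatted, and its
vertex is some $p_i$ with $t<i\leq e$. Since $p_t$ has smaller height than
$p_i$, the vertex of the hatted child is some $p_{i'}$ with $i'\geq t$. Again
no subtree hangs to the left between $p_{i'}$ and $p_i$. So the hatted child is
the last child, and all other children lie to the left of $\#$ and miss $\Pi$.

This proves (c). In both cases $\hat X$ contains $\#$, the node $X$ contains
the first ${\tt b}$, and one of these two nodes contains $w_j$. This gives (a)
and (b).
\end{proof}

\section{Ruling out an indexed grammar for the Lyndon words}\label{lyndon}

We prove the following statement, which covers several languages at once.

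\begin{theorem}\label{main2}
Let $L\subseteq\Sigma^*$ contain all Lyndon words and consist only of
prenecklaces. Then $L$ is not indexed. In particular, the sets of Lyndon words,
of necklaces, and of prenecklaces are not indexed.
\end{theorem}

The proof uses a Lyndon word that contains two copies of a word $u$. The second
copy cannot be made smaller, and this removes most of the nondeterminism from
its derivation. The idea that copying forces determinism comes from the copying
theorems of Ehrenfeucht, Rozenberg and Skyum \cite{ERS} and Engelfriet and
Skyum \cite{ES}. Those theorems concern exact copies, whereas here only an
inequality between the copies is enforced. We then show that the grammar cannot
produce many different run lengths while keeping them all below the length of
the first run.

Suppose that $L$ is indexed, and let ${\tt a}<{\tt b}$ be letters. By
Theorem~\ref{known}~(b), we may replace $L$ by $L\cap\{{\tt a},{\tt b}\}^+$ and
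use the notation of Section~\ref{levels}. Lemma~\ref{valid} has the following
consequence:
\begin{equation}\label{runs}
\text{if the result of a layered derivation contains $\#{\tt a}^j{\tt b}$, it
does not contain ${\tt a}^{j+1}$.}
\end{equation}

Let $n\geq2$ and $M\geq1$ be integers, to be chosen later, and put
$m=(2n+2)(M+1)$. For $2\leq i\leq m$, let $e_i\in\{1,\ldots,n-1\}$ be congruent
to $i$ modulo $n-1$. Define
\[
u={\tt a}^n{\tt b}\;{\tt a}^{e_2}{\tt b}^2\;{\tt a}^{e_3}{\tt b}^3\cdots
{\tt a}^{e_m}{\tt b}^m,\qquad w=uu{\tt b}.
\]
Every nonempty proper suffix of $w$ other than $u{\tt b}$ begins with
${\tt a}^j{\tt b}$ for some $j<n$. Also $u{\tt b}>w$. So $w$ is a Lyndon word,
and $w\in L$.

Apply Lemma~\ref{choose} to $w$. The second copy of $u$ contains $m-1$ disjoint
factors ${\tt b}\,{\tt a}^{e_i}{\tt b}$, and at most $2n+1$ of them are cut by
the factorization $w_1\cdots w_r$. So some $w_j$ contains $M$ consecutive ones.
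Let $J$ be the shortest factor of $w_j$ that contains these $M$ factors. It
lies in the second copy of $u$ and avoids the last letter of that copy. A {\it
run} will mean one of the $M$ maximal blocks of ${\tt a}$'s in $J$.

We fix the layered derivation that Lemma~\ref{choose} gives for $w_j$, and
regard $J$ as a part of its result. A node is {\it pure} if its yield lies in
${\tt a}^+$. A node that meets $J$ is {\it small} if it lies inside $J$ and its
yield belongs to ${\tt b}^*{\tt a}^*{\tt b}^*$, and is {\it large} otherwise.

\begin{lemma}\label{few}
At each level there are at most $|V|+2$ large nodes. At each level, the number
of ${\tt a}$'s in the yield of a small node takes at most $2|V|$ different
positive values.
\end{lemma}

\begin{proof}
Consider two nodes inside $J$ with the same level and the same symbol, and with
yields $g$ and $g'$. Write the second copy of $u$ as $\alpha g\beta$. Replacing
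the subtree of the first node by that of the second shows that
$w''=u\,\alpha g'\beta\,{\tt b}$ is in $L$, and so is a prenecklace. We draw
two conclusions.

\begin{itemize}
\item[(i)] One of $g,g'$ is a prefix of the other. For otherwise, after
exchanging the two nodes if necessary, $g$ begins with $\gamma{\tt b}$ and $g'$
begins with $\gamma{\tt a}$ for some word $\gamma$. Then $w''$ has the prefix
$\alpha\gamma{\tt b}$ and the factor $\alpha\gamma{\tt a}$.

\item[(ii)] We do not have $g'\in g{\tt a}^+$. Indeed, $\beta$ is a nonempty
suffix of $u$, so it begins with ${\tt a}^i{\tt b}$ for some $i\geq0$. If
$g'\in g{\tt a}^+$, then $w''$ has the prefix $\alpha g{\tt a}^i{\tt b}$ and
the factor $\alpha g{\tt a}^{i+1}$.
\end{itemize}

The yield of a large node inside $J$ has a factor ${\tt a}{\tt b}^i{\tt a}$
with $i\geq1$, and each such factor occurs at most once in $u$. By (i), two
distinct large nodes inside $J$ at the same level therefore have different
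symbols. At most two nodes of a level meet $J$ without lying inside it. This
proves the first statement.

Now consider the small nodes with a given level and symbol whose yields contain
an ${\tt a}$. By (i), the yields ending in ${\tt b}$ all have the same number
of ${\tt a}$'s. By (i) and (ii), the yields ending in ${\tt a}$ are all equal.
This proves the second statement.
\end{proof}

The next two lemmas limit how quickly a run can be spread over many nodes.
Their constants do not depend on $n$ or $M$.

\begin{lemma}\label{width}
There is a constant $c$, depending only on the grammar, such that no node has
more than $c$ children that meet the same run.
\end{lemma}

\begin{proof}
Let $\nu$ be a node with symbol $A$ that meets a run $R$, and let $T$ be the
table applied to its level. Let $\Delta$ be the set of symbols at the next
level, and let $P\subseteq\Delta$ be the set of symbols of the pure nodes at
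that level. We define a family $\mathcal F$ of words.

If $\nu$ misses $\Pi$, let $\mathcal F$ consist of all words over $\Delta$ by
which $T$ may replace $A$. If $\nu$ meets $\Pi$, then by
Lemma~\ref{choose}~(c) just one child $\nu'$ meets $\Pi$. Let its symbol be
$B$. In this case let $\mathcal F$ consist of all words $\alpha B\beta$ over
$\Delta$ by which $T$ may replace $A$, subject to two conditions:
$\alpha=\epsilon$ if $\nu'$ is the first child of $\nu$, and $\beta=\epsilon$
if $\nu'$ is the last child. In both cases the children of $\nu$ spell a word
of $\mathcal F$.

We claim that the factors of words of $\mathcal F$ that belong to $P^*$ have
bounded length. Suppose not, and replace the children of $\nu$ by a word of
$\mathcal F$ having a factor in $P^{2n+3}$. If $\nu$ meets $\Pi$, give the
displayed occurrence of $B$ the subtree of $\nu'$. Give every other new child a
copy of the subtree of some node with the same level and symbol, choosing a
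pure node whenever the symbol is in $P$.

The factor $\Pi$ survives this change. This is clear if $\nu$ misses $\Pi$.
Otherwise, if $\Pi$ extends to the left of the yield of $\nu'$, then $\nu'$ was
the first child, and so $\alpha=\epsilon$; similarly on the right. The new
result also contains ${\tt a}^{n+1}$. This contradicts (\ref{runs}), and proves
the claim.

The pair $(\mathcal F,P)$ is determined by $A$, $T$, $\Delta$, $P$, and
possibly $B$ and the two conditions. So it belongs to a finite list that
depends only on the grammar. Choose $c\geq2$ so that $c-2$ is a bound, in the
sense of the claim, for every pair in this list that has a bound. The children
of $\nu$ that meet $R$ are consecutive, and all but the first and last of them
are pure. Hence there are at most $c$ of them.
\end{proof}

Call a step {\it quiet} if it does not increase the number of nodes that meet
$\Pi$. In a quiet step, each node meeting $\Pi$ has exactly one child meeting
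$\Pi$. The word $\Pi$ has $n+2$ letters and meets both nodes of the first
level, so at most $n$ steps are not quiet.

The proof of the next lemma repeats a block of tables, as in Rabkin's iteration
lemma for ET0L languages \cite{Rabkin}.

\begin{lemma}\label{depth}
There is a constant $d\geq1$, depending only on the grammar, with the following
property. Let $R$ be a run, and suppose that all steps from level $\ell$ to
level $\ell'$ are quiet. Let $\nu_\ell,\ldots,\nu_{\ell'}$ be nodes meeting
$R$, where $\nu_i$ is at level $i$ and is the parent of $\nu_{i+1}$. Then at
most $d$ of $\nu_\ell,\ldots,\nu_{\ell'-1}$ have two or more children meeting
$R$.
\end{lemma}

\begin{proof}
Give each node at levels $\ell,\ldots,\ell'$ a {\it color} that records
\begin{itemize}
\item its symbol, and whether it is pure;
\item whether it misses $\Pi$, contains the $\#$ of $\Pi$, contains the
${\tt b}$ of $\Pi$, or lies inside the ${\tt a}^n$ of $\Pi$ (by
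Lemma~\ref{choose}~(b), exactly one of these holds);
\item whether it is one of the $\nu_i$, and if so, which of the two ${\tt b}$'s
adjacent to $R$ it contains.
\end{itemize}
Let $d$ be the number of subsets of the set of all possible colors.

Suppose that the conclusion fails. Then there are levels $s<t$, between $\ell$
and $\ell'$, that have the same set of colors, and such that $\nu_s$ has two
children meeting $R$. In particular, $\nu_s$ and $\nu_t$ have the same color,
which we denote by $*$.

For each color at level $s$, choose one node of that color and level. Define a
morphism $\theta$ that sends the color to the word of colors of this node's
descendants at level $t$. Define a morphism $\phi$ that sends the color to this
node's yield. Let $\xi$ be the word of colors of level $s$. For every $k\geq1$,
the word $\phi(\theta^k(\xi))$ is the result of a layered derivation. To obtain
it, perform the original derivation up to level $s$. Then apply $k$ times the
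tables leading from level $s$ to level $t$, and finally apply the tables
leading from level $s$ to the end. In each of these rounds, every symbol
imitates the chosen node of its color.

First we show that this result contains ${\tt a}^k$. At least two descendants
of $\nu_s$ at level $t$ meet $R$. So $\nu_t$ does not contain both ${\tt b}$'s
adjacent to $R$, and hence neither does $\nu_s$. If both nodes contain the left
one, then the descendants of $\nu_s$ to the right of $\nu_t$ lie inside $R$,
and there is at least one of them. The case of the right one is symmetric. If
they contain neither, then all descendants of $\nu_s$ lie inside $R$. So, up to
symmetry, $\theta(*)=\alpha*\beta$, where $\beta$ is a nonempty word of pure
colors. Then $\theta^k(*)$ has the factor
$\beta\,\theta(\beta)\cdots\theta^{k-1}(\beta)$. This factor consists of at
least $k$ pure colors, and its image under $\phi$ contains ${\tt a}^k$.

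Next we follow $\Pi$. The nodes meeting $\Pi$ at level $s$ give a factor
$\kappa\,\kappa_1\cdots\kappa_h\,\kappa'$ of $\xi$, with $h\leq n$. Here
$\kappa$ is the color of the node containing $\#$, and $\kappa'$ is the color
of the node containing the ${\tt b}$ of $\Pi$. The $\kappa_i$ are {\it inner}
colors, that is, colors of nodes inside the ${\tt a}^n$ of $\Pi$. The steps
from $s$ to $t$ are quiet, and the two levels have the same colors. Therefore
$\theta(\kappa)$ ends with $\kappa$, the word $\theta(\kappa')$ begins with
$\kappa'$, and $\theta$ maps each inner color to a single inner color. So
$\theta^k(\xi)$ also has a factor consisting of $\kappa$, then $h$ inner
colors, then $\kappa'$. Its image under $\phi$ contains
$\#{\tt a}^j{\tt b}$ for some $j\leq n(n+2)$.

For $k>n(n+2)$ this contradicts (\ref{runs}).
\end{proof}

We can now finish the argument.

\begin{proof}[Proof of Theorem~\ref{main2}]
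Put $K=c^d$, and choose $n$ so that
\[
n-1>(2|V|+1)^K .
\]
Put $C=2(|V|+2)(2n+2)$ and $M=(C+1)(n-1)$.

Call a level a {\it checkpoint} if it is the first level, the last level, or
one of the two ends of a step that is not quiet. There are at most $2n+2$
checkpoints. By Lemma~\ref{few}, the yields of the large nodes at checkpoints
have at most $C$ endpoints in all.

Divide the $M$ runs into $C+1$ groups of $n-1$ consecutive runs. The groups
span disjoint factors of $J$, so one of these factors, say $J'$, has none of
the endpoints in its interior. Thus, at every checkpoint, either some large
node contains $J'$, or all nodes meeting $J'$ are small. The first alternative
holds at the first level, since both nodes there meet $\Pi$. The second holds
at the last level, whose nodes are single letters. So there are consecutive
checkpoints $\ell<\ell'$ such that a single node contains $J'$ at level $\ell$,
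and all nodes meeting $J'$ at level $\ell'$ are small.

Let $R$ be a run in $J'$. We claim that at most $K$ nodes of level $\ell'$ meet
$R$. The nodes meeting $R$ at levels $\ell,\ldots,\ell'$ form a tree, and by
Lemma~\ref{width} each node has at most $c$ children in this tree. If
$\ell'=\ell+1$, the claim follows at once. Otherwise all steps from $\ell$ to
$\ell'$ are quiet. By Lemma~\ref{depth}, each path of the tree then branches at
most $d$ times, so the tree has at most $c^d=K$ leaves.

The nodes of level $\ell'$ that meet $R$ are small, so all their ${\tt a}$'s
belong to $R$. By Lemma~\ref{few}, the length of $R$ is therefore a sum of at
most $K$ numbers, taken from a set of at most $2|V|$ numbers that does not
depend on $R$. There are at most $(2|V|+1)^K$ such sums. But the $n-1$ runs in
$J'$ have the $n-1$ different lengths $1,\ldots,n-1$. This contradicts the
choice of $n$.
\end{proof}

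Theorems~\ref{main1} and \ref{main2} together rule out one way of attacking
question (1), namely, deducing it from the theorem of Berstel and Boasson by a
transduction.

\begin{corollary}
No rational transduction maps $Q_\Sigma$ onto the set of Lyndon words, the set
of necklaces, or the set of prenecklaces.
\end{corollary}

\begin{proof}
By Theorems~\ref{main1} and \ref{known}~(b), the image of $Q_\Sigma$ under a
rational transduction is indexed. Now apply Theorem~\ref{main2}.
\end{proof}

\section{Final remarks}\label{concl}

The table below shows what is now known for alphabets with at least two
letters. The entries in bold are proved in this paper.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
language & context-free & checking stack & ET0L & indexed \\
\hline
powers & no \cite{Lischke} & yes & yes & yes \\
\hline
primitive words & open & {\bf yes} & {\bf yes} & {\bf yes} \\
\hline
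Lyndon words & no \cite{BB} & {\bf no} & {\bf no} & {\bf no} \\
\hline
\end{tabular}
\end{center}

The conjecture of D\"om\"osi, Horv\'ath and Ito is not resolved by these
results, but Theorem~\ref{main1} restricts the form a proof can take. The
language $Q_\Sigma$ satisfies every necessary condition for ET0L or indexed
languages, including the lemmas of Hayashi \cite{Hayashi}, Gilman \cite{Gilman}
and Rabkin \cite{Rabkin}. A proof must use a property of context-free languages
that fails for checking stack languages.

Two further problems remain. The machine of Section~\ref{csa} rereads its stack
once for each factor $y_j$, and we do not know whether a bounded number of
passes could suffice. We also do not know whether the unbordered words, which
lie between the Lyndon words and the primitive words and are studied alongside
the latter in \cite{ALRSS}, form an indexed language.

\end{document}
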